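\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ud}{\mathrm d}
\newcommand{\can}{\mathrm{can}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\smallskip\noindent\textup{(#1)} \textit{#2.}\ }

\begin{document}
\title[The curvature threshold for contracting transport maps]{The curvature threshold for contracting transport maps near the round sphere}
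\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milman conjectured that a metric on $\bS^d$ with $\Ric\geq d-1$ is the image of the round sphere under a contraction preserving normalized volume, and therefore has larger Laplace eigenvalues. Aryan and Lin--Wang--Xu disproved this for $d\geq3$ by perturbing the round metric, and Aryan asked what happens if $\Sec\geq1$. We answer this question near the round metric. In every dimension $d\geq3$, all metrics with $\Sec\geq1$ in a fixed $C^\infty$ neighborhood of the round metric admit such a contraction. Conversely, we give counterexamples in which only one eigenvalue of the curvature operator may lie below $1$, by an arbitrarily small fraction of the excess of the others. Together these results determine the convex curvature conditions under which the conjectures hold near the round sphere. We also disprove Milman's Gaussian conjecture under the separate bounds $\Ric\geq0$ and $\nabla^2V\geq g$ in every dimension $d\geq3$. This was known for $d\geq5$.
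\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
By a theorem of Caffarelli \cite{Caf}, a probability measure $e^{-V}\ud x$ on $\R^d$ with $\nabla^2V\geq\Id$ is the image of the standard Gaussian measure $\gamma^d$ under a $1$-Lipschitz map. We call a $1$-Lipschitz map which sends one normalized measure to another a \emph{contracting transport map}. Milman \cite{Mil} observed that such a map forces each eigenvalue of the target to be at least the corresponding eigenvalue of the source. He then proposed curved versions of Caffarelli's theorem. Below, $g_\can$ is the unit round metric, and eigenvalues are numbered $0=\lambda_1<\lambda_2\leq\cdots$.

\begin{con}[Conjectures 3 and 4 in \cite{Mil}]\label{con:sphere}
Let $g$ be a metric on $\bS^d$ with $\Ric_g\geq(d-1)g$. Then there is a contracting transport map $(\bS^d,g_\can)\to(\bS^d,g)$ between the volume measures, and
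\begin{equation}\label{eq:comparison}
\lambda_k(\bS^d,g)\geq\lambda_k(\bS^d,g_\can)\qquad\text{for all }k\geq1.
\end{equation}
\end{con}

The inequality \eqref{eq:comparison} also appears, for general closed manifolds, as a problem in the work of Colding and Minicozzi \cite[p.~261]{CM}.

\begin{con}[Conjectures 1 and 2 in \cite{Mil}]\label{con:gauss}
Let $g$ be a complete metric on $\R^d$ and let $\mu=Z^{-1}e^{-V}\dvol_g$ be a probability measure, with $\Ric_g\geq0$ and $\nabla_g^2V\geq g$. Then there is a contracting transport map $(\R^d,|\cdot|,\gamma^d)\to(\R^d,g,\mu)$, and $\lambda_k(\R^d,g,\mu)\geq\lambda_k(\R^d,|\cdot|,\gamma^d)$ for all $k\geq1$.
\end{con}

Aryan \cite{Ary} disproved Conjecture~\ref{con:sphere} for $d\geq4$, in every $C^\infty$ neighborhood of $g_\can$, and Conjecture~\ref{con:gauss} for $d\geq5$. He asked whether the first conjecture holds when $\Sec_g\geq1$, and whether the second holds for $d=2,3,4$.

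\subsection{Main Results}
Our first result answers the first question affirmatively in the regime where Aryan's counterexamples occur.

\begin{mainthm}\label{thm:positive}
For every $d\geq3$ there are an integer $N$ and a number $\delta>0$ with the following property. Let $g$ be a smooth metric on $\bS^d$ with
\[
\|g-g_\can\|_{C^N}<\delta,\qquad \Sec_g\geq1.
\]
Then there is a smooth diffeomorphism $T:(\bS^d,g_\can)\to(\bS^d,g)$ which is a contracting transport map. In particular \eqref{eq:comparison} holds. Unless $g$ is isometric to $g_\can$, we have $\Lip(T)<1$, and \eqref{eq:comparison} is strict for every $k\geq2$.
\end{mainthm}

No symmetry is assumed, and the neighborhood does not depend on $k$.

Next we strengthen the counterexamples until they meet Theorem~\ref{thm:positive}. Let $\Rm_g$ be the curvature operator on bivectors, normalized by $\Rm_{g_\can}=\Id$.

\begin{mainthm}\label{thm:negative}
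Let $d\geq3$ and $0<\kappa<1$. There are an integer $K$ and a smooth family of metrics $g_\varepsilon$ on $\bS^d$, starting at $g_\can$, such that the following holds for all small $\varepsilon>0$. At every point there is a unit decomposable bivector $\sigma$ with
\begin{equation}\label{eq:operator}
\Rm_{g_\varepsilon}-\Id\geq\varepsilon\bigl(\Id-(1+\kappa)\,\sigma\otimes\sigma\bigr),
\end{equation}
and yet $\lambda_K(\bS^d,g_\varepsilon)<\lambda_K(\bS^d,g_\can)$.
\end{mainthm}

By \eqref{eq:operator}, the lowest eigenvalue of $\Rm_{g_\varepsilon}$ is at least $1-\kappa\varepsilon$ and all the others are at least $1+\varepsilon$. Thus any two eigenvalues have average larger than $1$, which implies $\Ric_{g_\varepsilon}>(d-1)g_\varepsilon$. Since $\kappa$ is arbitrary, the two theorems yield a characterization.

\begin{cor}\label{cor:cones}
Let $d\geq3$, and let $\cC$ be an $O(d)$-invariant convex cone of algebraic curvature operators which contains the positive semidefinite ones. Call $g$ admissible if $\Rm_g-\Id\in\cC$ at every point. The following are equivalent.
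\begin{enumerate}
\item[(a)] Every element of $\cC$ has nonnegative sectional curvature.
\item[(b)] Every admissible metric in some $C^\infty$ neighborhood of $g_\can$ is the target of a contracting transport map from $(\bS^d,g_\can)$.
\item[(c)] Every admissible metric in some $C^\infty$ neighborhood of $g_\can$ satisfies \eqref{eq:comparison}.
\end{enumerate}
\end{cor}

Our last result answers Aryan's second question for $d=3$ and $d=4$. In all dimensions $d\geq3$ it also locates the failure at an explicit low eigenvalue.

\begin{mainthm}\label{thm:gauss}
Let $d\geq3$ and $K=\binom{d+2}{2}+1$. There are a smooth complete metric $g$ on $\R^d$ and a probability measure $\mu=Z^{-1}e^{-V}\dvol_g$, with $V$ smooth, such that $\Ric_g>0$, $\nabla_g^2V\geq g$, and
\[
\lambda_K(\R^d,g,\mu)<3=\lambda_K(\R^d,|\cdot|,\gamma^d).
\]
\end{mainthm}

\subsection{Related Work}
The closest earlier work is \cite{Ary}. In Theorem~\ref{thm:negative} we use Aryan's deformation, which lengthens the orbits of a circle action, and his test functions. What is new there is the choice of profile. Lin, Wang and Xu \cite{LWX} disproved \eqref{eq:comparison} under the Ricci bound for $d=3$, by a conformal perturbation. For general closed manifolds, counterexamples go back to Donnelly \cite{Don}; see the discussion in \cite{Tiw}.

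On the positive side, \cite{LWX} proves \eqref{eq:comparison} for $d=2$ and treats rotationally symmetric metrics in higher dimensions. Aryan, Han and Zhu \cite{AHZ} used inverse mean curvature flow to construct contracting transport maps onto strictly convex hypersurfaces of $\bS^{d+1}$. By the Weyl embedding theorem this settles Conjecture~\ref{con:sphere} for $d=2$. For $d\geq3$ a general metric has no such embedding. Ge and Serres \cite{GS} obtained contractions onto small perturbations of a round sphere of radius $\rho<1$. The permitted size of the perturbation degenerates as $\rho\to1$, whereas Theorem~\ref{thm:positive} concerns a full neighborhood of the unit sphere.

In the weighted setting, Dudarov and Mikulincer \cite{DM} constructed weighted planes with uniformly positive Bakry--\'Emery curvature which admit no Lipschitz transport map from Gaussian space. Their Ricci curvature is negative somewhere, so they do not bear on Conjecture~\ref{con:gauss}.

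\subsection{Proof Sketch}\mbox{}

\underline{\textit{Theorem~\ref{thm:positive}}}: Write $g=g_\can+h$. If $\Sec_g\geq1$, then polar coordinates around any point $p$ make $g$ shorter than $g_\can$ to first order in $h$, but they distort the volume. We average the corresponding infinitesimal diffeomorphisms over $p$. The result is still a contraction to first order. Its Jacobian is now constant to first order, because the volume distortion at $x$ seen from $p$ equals the distortion at $p$ seen from $x$.

To absorb the quadratic errors, the first-order gain must be strict in every direction. We show, using the second Bianchi identity, that a small gain in one direction forces the excess curvature to concentrate near a great circle. A bound on many derivatives limits this concentration. With $\varepsilon=\|h\|_{L^2}$ in a suitable gauge, the gain is at least $c\varepsilon^{4/3}$ and the errors are at most $C\varepsilon^{3/2}$.

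\underline{\textit{Theorem~\ref{thm:negative}}}: Lengthening the circle orbits by a monotone factor lowers only one eigenvalue of the curvature operator. We choose the factor so that this loss is constant on almost the whole sphere. For harmonics concentrated on the longest orbit, the relative decrease of the Rayleigh quotient is then almost equal to the loss of curvature.

\underline{\textit{Theorem~\ref{thm:gauss}}}: Instead of smoothing a cone as in \cite{Ary}, we concentrate the measure near the minimum of $V$. Through this point we place a piece of the hyperbolic plane, with enough transverse curvature to keep $\Ric>0$. For a planar harmonic of degree $j$, the negative curvature contributes a term quadratic in $j$ and the transverse curvature a term linear in $j$. The former is already larger at $j=3$.

\subsection{Additional Remarks}
Two cases of Aryan's questions are not settled here.
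\begin{itemize}
\item Theorem~\ref{thm:positive} is local. We do not know whether its conclusion holds for all metrics with $\Sec_g\geq1$ when $d\geq3$, or even in a $C^2$ neighborhood of $g_\can$. Our proof gives $N$ of order $d^2$.
\item Conjecture~\ref{con:gauss} remains undecided for $d=2$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}, Theorem~\ref{thm:negative} and Corollary~\ref{cor:cones} in Section~\ref{sec:negative}, and Theorem~\ref{thm:gauss} in Section~\ref{sec:gauss}.

\section{Preliminaries}\label{sec:prelim}
On a complete weighted manifold $(M,g,\mu)$ we set
\[
\cR(u)=\frac{\int|\nabla u|_g^2\,\ud\mu}{\int u^2\,\ud\mu},
\qquad
\lambda_k(M,g,\mu)=\inf_{\substack{E\subset W^{1,2}\\ \dim E=k}}\ \sup_{0\neq u\in E}\cR(u).
\]
We omit $\mu$ when it is the volume measure. On $(\bS^d,g_\can)$, spherical harmonics of degree $j$ have eigenvalue $j(j+d-1)$. On Gaussian space, Hermite polynomials of degree $j$ have eigenvalue $j$.

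\begin{thm}[Contraction principle, Theorem 1.7 in \cite{Mil}]\label{thm:contraction}
If an $L$-Lipschitz map $(M_1,g_1)\to(M_2,g_2)$ sends $\mu_1$ to a positive multiple of $\mu_2$, then $\lambda_k(M_2,g_2,\mu_2)\geq L^{-2}\lambda_k(M_1,g_1,\mu_1)$ for all $k\geq1$.
\end{thm}

From now on $d\geq3$ and $g_0=g_\can$. On a dense open subset of $\bS^d\subset\C\times\R^{d-1}$ we use the coordinates
\begin{equation}\label{eq:coords}
(z,y)=(\sin t\,e^{i\theta},\cos t\,\omega),\qquad
g_0=\ud t^2+\sin^2t\,\ud\theta^2+\cos^2t\,g_{\bS^{d-2}},
\end{equation}
where $0<t<\pi/2$ and $\omega\in\bS^{d-2}$.

More generally, consider a metric $\ud t^2+a(t)^2\ud\theta^2+b(t)^2g_{\bS^{d-2}}$ with adapted orthonormal frame $e_t,e_\theta,e_1,\dots,e_{d-2}$. Its curvature operator is diagonal in the basis $e_t\wedge e_\theta$, $e_t\wedge e_j$, $e_\theta\wedge e_j$, $e_i\wedge e_j$, with respective eigenvalues
\begin{equation}\label{eq:K}
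K_1=-\frac{a''}{a},\qquad K_2=-\frac{b''}{b},\qquad K_3=-\frac{a'b'}{ab},\qquad K_4=\frac{1-(b')^2}{b^2};
\end{equation}
see \cite[Chapter 4]{Pet}. For $d=3$ the last one does not occur. Differentiation gives the Bianchi identities
\begin{equation}\label{eq:bianchi}
\bigl(ab(K_3-1)\bigr)'=(K_1-1)ab'+(K_2-1)a'b,\qquad
\bigl(b^2(K_4-1)\bigr)'=2(K_2-1)bb'.
\end{equation}
Each term in \eqref{eq:bianchi} contains exactly one explicit derivative. These identities therefore remain valid when the variable is not arclength.

Finally, we use the Gagliardo--Nirenberg inequality for tensor fields on $\bS^d$. For an integer $n>3$,
\begin{equation}\label{eq:GN}
\|u\|_{C^3}\leq C_{d,n}\|u\|_{L^1}^{1-\vartheta}\|u\|_{C^n}^{\vartheta},\qquad \vartheta=\frac{d+3}{d+n}.
\end{equation}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}
In this section norms, traces and divergences refer to $g_0$, and the positive constants $c,C$ depend only on $d$.

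For a field $A$ of algebraic curvature tensors, write $A(u\wedge v)=A(u,v,v,u)$. We write $A\geq_{\mathrm{sec}}0$ if this is nonnegative for all $u,v$. For a metric $g$, define the algebraic curvature tensor $\cE(g)$ by
\[
\cE(g)(u\wedge v)=\bigl(\Sec_g(u,v)-1\bigr)|u\wedge v|_g^2 .
\]
Then $\cE(g_0)=0$. For a symmetric $2$-tensor $h$, let
\[
Ph=\frac{\ud}{\ud s}\Big|_{s=0}\cE(g_0+sh).
\]
The operator $P$ is linear, of second order, and commutes with $O(d+1)$. Rescaling $g_0$ shows that
\begin{equation}\label{eq:scale}
P(-g_0)(u\wedge v)=|u\wedge v|^2.
\end{equation}

For a unit vector $\xi\in T_x\bS^d$, let $\gamma_\xi(\tau)=\cos\tau\,x+\sin\tau\,\xi$. For $v\in T_x\bS^d$, let $v(\tau)$ be its parallel transport along $\gamma_\xi$. Define a symmetric $2$-tensor $S(A)$ by
\begin{equation}\label{eq:S}
S(A)_x(v,v)=\frac1{|\bS^d|}\int_{|\xi|=1}\int_0^\pi W(\tau)\,A\bigl(\gamma_\xi'(\tau)\wedge v(\tau)\bigr)\,\ud\tau\,\ud\xi,
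\end{equation}
where
\[
W(\tau)=2\sin\tau\int_\tau^\pi\sin^{d-2}r\,\sin(r-\tau)\,\ud r.
\]
Clearly $\|S(A)\|_{C^0}\leq C\|A\|_{C^0}$.

The first lemma recovers $h$ from $Ph$ up to a Lie derivative. Its proof uses a linearized form of the classical symmetry of the volume density in polar coordinates.

\begin{lem}\label{lem:average}
For every smooth symmetric $2$-tensor $h$ there is a smooth vector field $X$ such that
\begin{equation}\label{eq:decomp}
h=\cL_Xg_0-S(Ph),\qquad \|X\|_{C^2}\leq C\|h\|_{C^3}.
\end{equation}
Moreover, the function $\tr S(Ph)$ is constant.
\end{lem}

\begin{proof}
\step{i}{Polar coordinates at one point}
Fix $p\in\bS^d$ and put $g_s=g_0+sh$. The map $\iota_s=(\Id+sh_p)^{-1/2}$ is an isometry from $(T_p\bS^d,g_0)$ to $(T_p\bS^d,g_s)$. Let $F_s=\exp_p^{g_s}\circ\,\iota_s$, and define a smooth vector field $X^p$ on $\bS^d\setminus\{-p\}$ by
\[
X^p(F_0(u))=-\partial_s|_{s=0}F_s(u),\qquad |u|<\pi .
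\]
Along each geodesic from $p$, this field solves the linearized geodesic equation. The initial data are bounded by $C|h_p|$, the forcing is bounded by $C|\nabla h|$, and the interval has length at most $\pi$. Hence
\begin{equation}\label{eq:Xp}
|X^p|\leq C\|h\|_{C^1}.
\end{equation}

Set $h^p=h-\cL_{X^p}g_0$, so that $F_0^*h^p=\partial_s|_{s=0}F_s^*g_s$. By the Gauss lemma, $h^p(\partial_r,\cdot)=0$, where $r$ is the distance from $p$.

Let $\gamma:[0,r]\to\bS^d$ be a unit speed geodesic from $p$ to $x$, with $0<r<\pi$, and let $e$ be a parallel unit normal field. Along the corresponding $g_s$-geodesic, use the parallel frame whose initial value is the image of a fixed orthonormal frame under $\iota_s$. Since $\cE(g_0)=0$, the equation for normal Jacobi fields reads
\[
J''+\bigl(\Id+sB(\tau)+O(s^2)\bigr)J=0,\qquad \langle Be,e\rangle=Ph(\gamma'\wedge e).
\]
The solution with $J(0)=0$ and $J'(0)=e$ satisfies
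\[
J(r)=\sin r\;e-s\int_0^r\sin(r-\tau)\sin\tau\,B(\tau)e\,\ud\tau+O(s^2).
\]
On the other hand, $\partial_s|_{s=0}|J(r)|^2=\sin^2r\;h_x^p(e,e)$. Therefore
\begin{equation}\label{eq:hp}
h^p_x(e,e)=-\frac2{\sin r}\int_0^r\sin\tau\,\sin(r-\tau)\,Ph\bigl(\gamma'(\tau)\wedge e(\tau)\bigr)\,\ud\tau .
\end{equation}
Neither side changes if we add a multiple of $\gamma'$ to $e$, so \eqref{eq:hp} holds for all parallel fields. The right-hand side is unchanged when $\gamma$ is reversed. Thus
\begin{equation}\label{eq:sym}
\tr h^p_x=\tr h^x_p .
\end{equation}

By \eqref{eq:hp}, $|h^p|\leq C\|h\|_{C^2}/(\pi-r)$, which is integrable on $\bS^d$. The field $X^p$ is bounded. Moreover, there are functions which vanish near $-p$ and equal $1$ outside the $\eta$-ball around $-p$, with gradient of $L^1$ norm $O(\eta^{d-1})$. Multiplying test tensors by these functions and letting $\eta\to0$, we obtain
\begin{equation}\label{eq:distr}
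h-\cL_{X^p}g_0=h^p\qquad\text{as distributions on all of }\bS^d.
\end{equation}

\step{ii}{Averaging over the base point}
Let $X(x)=|\bS^d|^{-1}\int X^p(x)\,\ud p$. The map $h\mapsto X$ is linear and commutes with rotations. By \eqref{eq:Xp}, it is bounded from $C^1$ to $L^\infty$. Taking difference quotients along rotations, we see that it commutes with Lie derivatives along Killing fields. These fields span every tangent space. Hence $X$ is smooth, and $\|X\|_{C^2}\leq C\|h\|_{C^3}$.

Now fix $x$ and write $p=\gamma_\xi(r)$, so that $\ud p=\sin^{d-1}r\,\ud r\,\ud\xi$. Use \eqref{eq:hp} with the geodesic parametrized from $x$, and exchange the integrations in $r$ and $\tau$. This gives
\[
\frac1{|\bS^d|}\int h^p_x\,\ud p=-S(Ph)_x.
\]
Thus \eqref{eq:decomp} is the average of \eqref{eq:distr}. Finally, by \eqref{eq:sym}, and by \eqref{eq:distr} with base point $x$ tested against $g_0$,
\[
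-|\bS^d|\tr S(Ph)_x=\int\tr h^p_x\,\ud p=\int\tr h^x_p\,\ud p=\int\tr h\dvol_{g_0}.
\]
The last expression does not depend on $x$.
\end{proof}

If $Ph\geq_{\mathrm{sec}}0$, then $S(Ph)\geq0$ by \eqref{eq:S}. The next lemma gives a quantitative strict inequality.

\begin{lem}\label{lem:coercive}
Let $q=2d+4$. If $h$ is smooth and $A=Ph\geq_{\mathrm{sec}}0$ is not identically zero, then
\[
S(A)\geq c\,\|A\|_{L^1}^{\,q}\,\|A\|_{C^0}^{\,1-q}\,g_0 .
\]
\end{lem}

\begin{proof}
Fix $x\in\bS^d$ and a unit vector $v\in T_x\bS^d$. Put $\mathfrak s=S(A)_x(v,v)$ and $M=\|A\|_{C^0}$. After a rotation, $x$ and $v$ span the plane $\C\times\{0\}$ in the coordinates \eqref{eq:coords}.

\step{i}{Reduction to one variable}
The function $W$ is positive on $(0,\pi)$. It vanishes to order exactly $1$ at $0$ and to order exactly $d+1$ at $\pi$. Hence $W\geq c\sin^{d+1}\tau$.

Let $\Pi_p$ be the orthogonal projection of $\R^{d+1}$ onto $T_p\bS^d$. At $p=\gamma_\xi(\tau)$ we have $\Pi_px=-\sin\tau\,\gamma_\xi'(\tau)$, and $\Pi_pv-v(\tau)$ is a multiple of $\gamma'_\xi(\tau)$. Since $\ud p=\sin^{d-1}\tau\,\ud\tau\,\ud\xi$, it follows that
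\begin{equation}\label{eq:s1}
\mathfrak s\geq c\int A(\Pi_px\wedge\Pi_pv)\,\ud p=c\int\cos^2t\;A(e_t\wedge e_\theta)\dvol_{g_0}.
\end{equation}
For the equality, note that $\Pi_p$ sends the orthonormal basis $(e^{i\theta},0)$, $(ie^{i\theta},0)$ of the plane to $\cos t\,e_t$, $e_\theta$.

Let $\bar h$ be the average of $h$ over $O(2)\times O(d-1)$. Then $\bar A=P\bar h$ is the average of $A$. The last integral in \eqref{eq:s1} does not change if $A$ is replaced by $\bar A$, and neither does the integral of the scalar curvature of $A$.

Invariance under the isotropy groups $O(1)\times O(d-2)$ gives
\[
\bar h=h_1(t)\,\ud t^2+h_2(t)\,\ud\theta^2+h_3(t)\,g_{\bS^{d-2}}.
\]
So $g_0+s\bar h$ is a doubly warped product. Its curvatures \eqref{eq:K} satisfy $K_i=1+sk_i(t)+O(s^2)$, where the $k_i$ are the values of $\bar A$ on the corresponding unit bivectors. In particular $0\leq k_i\leq CM$. For $d=3$ we put $k_4=0$.

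The volume form is a multiple of $\sin t\cos^{d-2}t\,\ud t$ after integration over the orbits. Thus \eqref{eq:s1} becomes
\begin{equation}\label{eq:s2}
\mathfrak s\geq c\int_0^{\pi/2}k_1\sin t\,\cos^dt\,\ud t.
\end{equation}
The norm of an algebraic curvature tensor with nonnegative sectional curvature is at most $C$ times its scalar curvature. Hence also
\begin{equation}\label{eq:L1}
\|A\|_{L^1}\leq C\int_0^{\pi/2}(k_1+k_2+k_3+k_4)\sin t\,\cos^{d-2}t\,\ud t.
\end{equation}

\step{ii}{The Bianchi identities}
Differentiating \eqref{eq:bianchi} at $s=0$ gives
\begin{align}
(\sin t\cos t\;k_3)'&=k_2\cos^2t-k_1\sin^2t,\label{eq:b1}\\
(\cos^2t\;k_4)'&=-2k_2\sin t\cos t\qquad(d\geq4).\label{eq:b2}
\end{align}
Set
\[
I_1=\int_0^{\pi/2}k_1\sin t\,\ud t,\qquad I_2=\int_0^{\pi/2}k_2\cos t\,\ud t.
\]
Since $k_3$ is bounded, $\sin t\cos t\,k_3$ tends to zero at both endpoints. Integrating \eqref{eq:b1}, first over $(0,\pi/2)$ and then over $(0,t)$, we find
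\[
\int_0^{\pi/2}k_2\cos^2t\,\ud t=\int_0^{\pi/2}k_1\sin^2t\,\ud t\leq I_1,
\qquad \sin t\cos t\;k_3\leq I_1 .
\]
The first inequality and Cauchy--Schwarz give $I_2\leq C(I_1M)^{1/2}$. Integrating \eqref{eq:b2} over $(t,\pi/2)$ gives $\cos^2t\,k_4\leq2I_2$.

We insert these bounds in \eqref{eq:L1}, recalling that $d\geq3$ and that $k_4=0$ unless $d\geq4$. As $I_1\leq CM$, we obtain
\[
\|A\|_{L^1}\leq C(I_1+I_2)\leq C(I_1M)^{1/2}.
\]
Finally, H\"older's inequality and \eqref{eq:s2} give
\[
I_1\leq\Bigl(\int_0^{\pi/2}k_1\sin t\cos^dt\,\ud t\Bigr)^{\frac1{d+2}}
\Bigl(\int_0^{\pi/2}k_1\,(\cos t)^{-\frac d{d+1}}\,\ud t\Bigr)^{\frac{d+1}{d+2}}
\leq C\,\mathfrak s^{\frac1{d+2}}M^{\frac{d+1}{d+2}}.
\]
Therefore $\|A\|_{L^1}\leq C\mathfrak s^{1/q}M^{1-1/q}$, which is the claim.
\end{proof}

For a vector field $Y$ on $\bS^d$, put $\phi_Y(x)=(x+Y(x))/|x+Y(x)|$. This is a diffeomorphism when $Y$ is small in $C^1$. We need the following standard form of Ebin's slice theorem \cite{Ebi}.

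\begin{lem}\label{lem:gauge}
Let $m\geq2$ and $\eta>0$. If a smooth metric $g$ is close enough to $g_0$ in $C^{m+3}$, then there is a smooth diffeomorphism $\phi$ such that $h=\phi^*g-g_0$ satisfies $\dv h=0$ and $\|h\|_{C^m}\leq\eta$.
\end{lem}

\begin{proof}
Consider the map $(Y,g)\mapsto\dv(\phi_Y^*g)$ near $(0,g_0)$. Here $g\in C^{m+3}$, and $Y\in C^{m+1,1/2}$ is $L^2$-orthogonal to the Killing fields. This map is of class $C^1$ and vanishes at $(0,g_0)$. It takes values in the $C^{m-1,1/2}$ one-forms orthogonal to the Killing fields.

Its derivative in $Y$ at $(0,g_0)$ is $Y\mapsto\dv(\cL_Yg_0)$. This operator is elliptic and self-adjoint, and its kernel consists of the Killing fields. It is therefore an isomorphism between the two spaces. The implicit function theorem gives a zero $Y=Y(g)$, with $Y\to0$ as $g\to g_0$. The equation is an elliptic system for $Y$, so $Y$ is smooth when $g$ is.
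\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
\step{i}{Choice of gauge}
Let $q=2d+4$, $n=4q(d+3)$ and $N=n+5$. The exponent in \eqref{eq:GN} then satisfies $\vartheta\leq1/(4q)$. The conclusion of the theorem is invariant under pulling back $g$ by a diffeomorphism. By Lemma~\ref{lem:gauge}, we may therefore assume that
\[
g=g_0+h,\qquad \dv h=0,\qquad\|h\|_{C^{n+2}}\leq1,
\]
and that $\varepsilon=\|h\|_{L^2}$ is as small as we wish in terms of $d$. If $\varepsilon=0$, we take $T=\mathrm{id}$. Suppose that $\varepsilon>0$, and put $H=\|h\|_{C^3}$. By \eqref{eq:GN},
\begin{equation}\label{eq:error}
H^2\leq C\varepsilon^{2-2\vartheta}\leq C\varepsilon^{3/2}.
\end{equation}

\step{ii}{The first-order gain}
We have $\cE(g)\geq_{\mathrm{sec}}0$ and $\|\cE(g)-Ph\|_{C^0}\leq CH^2$. By \eqref{eq:scale}, there is a constant $C_1=C_1(d)$ such that
\[
\tilde h=h-C_1H^2g_0\qquad\text{satisfies}\qquad A:=P\tilde h\geq_{\mathrm{sec}}0 .
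\]
Lemma~\ref{lem:average}, applied to $\tilde h$, gives
\begin{equation}\label{eq:hdecomp}
h=\cL_Xg_0-S(A)+C_1H^2g_0,\qquad \|X\|_{C^2}+\|S(A)\|_{C^1}\leq CH,
\end{equation}
with $\tr S(A)$ constant. The bound on $S(A)$ follows from $S(A)=\cL_Xg_0-\tilde h$.

Let $M=\|A\|_{C^0}$. Since $\dv h=0$, the tensors $h$ and $\cL_Xg_0$ are orthogonal in $L^2$. Pairing \eqref{eq:hdecomp} with $h$ gives $\varepsilon\leq C(M+H^2)$. By \eqref{eq:error}, we conclude that $M\geq c\varepsilon$ when $\varepsilon$ is small.

Next, $\|A\|_{C^n}\leq C$, so \eqref{eq:GN} gives $\|A\|_{L^1}\geq cM^{1/(1-\vartheta)}$. Since $q\vartheta/(1-\vartheta)\leq1/3$, Lemma~\ref{lem:coercive} yields
\begin{equation}\label{eq:gain}
S(A)\geq cM^{1+\frac{q\vartheta}{1-\vartheta}}g_0\geq c\,\varepsilon^{4/3}g_0 .
\end{equation}

\step{iii}{An approximate transport map}
Let $\psi=\phi_{-X}$. The tensor $\psi^*g_0$ is a smooth function of $(x,X,\nabla X)$, whose linear part in $X$ is $-\cL_Xg_0$. Also, $\|\psi^*h-h\|_{C^1}\leq C\|X\|_{C^2}\|h\|_{C^2}$. Hence \eqref{eq:hdecomp} gives
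\begin{equation}\label{eq:psi}
\psi^*g=g_0-S(A)+Q,\qquad\|Q\|_{C^1}\leq CH^2 .
\end{equation}
The volume density of $\psi^*g$ with respect to $g_0$ is $1-\frac12\tr S(A)$, up to an error of $C^1$ norm at most $CH^2$. Because $\tr S(A)$ is constant, we can write
\[
\dvol_{\psi^*g}=\alpha(1+\rho)\dvol_{g_0},\qquad\int\rho\dvol_{g_0}=0,\qquad\|\rho\|_{C^1}\leq CH^2,
\]
for a constant $\alpha>0$.

\step{iv}{Correction of the volume}
We use Moser's argument \cite{Mos}. Let $u$ be the mean zero solution of $\Delta u=-\rho$. Schauder estimates give $\|u\|_{C^2}\leq CH^2$. The vector fields $Z_s=\nabla u/(1+s\rho)$, $0\leq s\leq1$, satisfy
\[
\partial_s(1+s\rho)+\dv\bigl((1+s\rho)Z_s\bigr)=0,\qquad\|Z_s\|_{C^1}\leq CH^2.
\]
Their flow at time one is thus a smooth diffeomorphism $\chi$ which sends $\dvol_{g_0}$ to $(1+\rho)\dvol_{g_0}$. By Gronwall's inequality, $\chi^*g_0\leq e^{CH^2}g_0$.

The diffeomorphism $T=\psi\circ\chi$ sends $\dvol_{g_0}$ to $\alpha^{-1}\dvol_g$. By \eqref{eq:error}, \eqref{eq:gain} and \eqref{eq:psi},
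\[
T^*g\leq\bigl(1-c\varepsilon^{4/3}+CH^2\bigr)\chi^*g_0\leq\bigl(1-c\varepsilon^{4/3}+C\varepsilon^{3/2}\bigr)g_0 .
\]
Hence $\Lip(T)<1$ once $\varepsilon$ is small in terms of $d$. The spectral statements follow from Theorem~\ref{thm:contraction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:negative}}\label{sec:negative}
\begin{proof}[Proof of Theorem~\ref{thm:negative}]
\step{i}{The metric}
Let $\varphi_0(t)=\frac12(1-t\cot t)$. This function is smooth and even near $0$, and
\[
(\sin^2t\;\varphi_0')'=\sin^2t,\qquad\varphi_0'\geq0,\qquad\varphi_0(0)=0,\qquad\varphi_0(\pi/2)=\tfrac12.
\]
Choose a smooth nonincreasing function $\zeta:[0,\pi/2]\to[0,1]$ which equals $1$ near $0$ and vanishes near $\pi/2$. Put $\varphi(t)=\int_0^t\zeta\varphi_0'$. If $\zeta=1$ on a large enough subinterval, then
\begin{equation}\label{eq:profile}
\varphi'\geq0,\qquad\varphi''+2\cot t\,\varphi'=\zeta+\zeta'\varphi_0'\leq1,\qquad(2+\kappa)\varphi(\pi/2)>1 .
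\end{equation}
Define
\[
\bar g_s=\ud t^2+e^{2s\varphi}\sin^2t\,\ud\theta^2+\cos^2t\,g_{\bS^{d-2}}
=g_0+\frac{e^{2s\varphi}-1}{\sin^2t}\bigl(\operatorname{Im}(\bar z\,\ud z)\bigr)^2 .
\]
The function $\varphi$ is even near $0$, vanishes at $0$, and is constant near $\pi/2$. So the last coefficient is a smooth function of $s$ and $|z|^2=\sin^2t$, and $\bar g_s$ is a smooth family of metrics on $\bS^d$. We set
\[
g_\varepsilon=(1+\varepsilon)^{-1}\,\bar g_{(1+\kappa/2)\varepsilon}.
\]

\step{ii}{The curvature operator}
By \eqref{eq:K} and \eqref{eq:profile}, for $s\geq0$ the metric $\bar g_s$ has $K_2=K_4=1$ and
\[
K_3=1+s\varphi'\tan t\geq1,\qquad
K_1=1-s(\varphi''+2\cot t\,\varphi')-s^2(\varphi')^2\geq1-s-O(s^2).
\]
For $g_\varepsilon$ we therefore have $K_2,K_3,K_4\geq1+\varepsilon$. For small $\varepsilon$ we also have
\[
K_1\geq1-\tfrac\kappa2\varepsilon-O(\varepsilon^2)\geq1-\kappa\varepsilon.
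\]
This is \eqref{eq:operator} on the coordinate domain, with $\sigma=e_t\wedge e_\theta$. At the remaining points we pass to a limit, using compactness of the set of unit decomposable bivectors.

\step{iii}{The test functions}
As in \cite{Ary}, let $f_k=\operatorname{Re}(z^k)=\sin^kt\cos k\theta$. Let $\langle\cdot\rangle_k$ be the average with respect to $\sin^{2k+1}t\cos^{d-2}t\,\ud t$ on $(0,\pi/2)$. Since $\dvol_{\bar g_s}=e^{s\varphi}\dvol_{g_0}$, we have
\[
\cR_{\bar g_s}(f_k)=k^2\,\frac{\langle e^{s\varphi}\cot^2t+e^{-s\varphi}\sin^{-2}t\rangle_k}{\langle e^{s\varphi}\rangle_k}.
\]
At $s=0$ this equals $k(k+d-1)$. Since $\cot^2t-\sin^{-2}t=-1$, its derivative there is $-k(2k+d-1)\langle\varphi\rangle_k$. Consequently,
\[
\frac{\ud}{\ud\varepsilon}\Big|_{\varepsilon=0}\log\cR_{g_\varepsilon}(f_k)
=1-\Bigl(1+\frac\kappa2\Bigr)\frac{2k+d-1}{k+d-1}\langle\varphi\rangle_k .
\]
As $k\to\infty$, the right-hand side tends to $1-(2+\kappa)\varphi(\pi/2)<0$. Fix $k$ for which it is negative. Then $\cR_{g_\varepsilon}(f_k)<k(k+d-1)$ for small $\varepsilon>0$.

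Let $E$ be the span of the spherical harmonics of degree less than $k$, and let $K=\dim E+1$. By continuity, $\sup_E\cR_{g_\varepsilon}<k(k+d-1)$ for small $\varepsilon$. Functions in $E$ have frequencies less than $k$ in $\theta$, and $g_\varepsilon$ is invariant under rotations in $\theta$. Thus $f_k$ is orthogonal to $E$ both in $L^2$ and for the Dirichlet form. Testing with $E\oplus\R f_k$ gives
\[
\lambda_K(\bS^d,g_\varepsilon)<k(k+d-1)=\lambda_K(\bS^d,g_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Theorem~\ref{thm:positive} shows that (a) implies (b), and Theorem~\ref{thm:contraction} shows that (b) implies (c).

Suppose that (a) fails. By invariance and scaling, for every unit decomposable $\sigma$ there is $R_\sigma\in\cC$ with $\langle R_\sigma\sigma,\sigma\rangle=-1$, and with norm independent of $\sigma$. With respect to the splitting $\R\sigma\oplus\sigma^\perp$,
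\[
\Id-(1+\kappa)\,\sigma\otimes\sigma-2\kappa R_\sigma=
\begin{pmatrix}\kappa&O(\kappa)\\O(\kappa)&\Id+O(\kappa)\end{pmatrix}.
\]
This is positive definite for a small $\kappa>0$, which we fix. For the metrics of Theorem~\ref{thm:negative}, the algebraic curvature operator $\Rm_{g_\varepsilon}-\Id-2\kappa\varepsilon R_\sigma$ is then positive semidefinite by \eqref{eq:operator}, so it lies in $\cC$. Since $\cC$ is a convex cone, $g_\varepsilon$ is admissible. As $g_\varepsilon\to g_0$ in $C^\infty$, statement (c) fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}
Write $x=(re^{i\theta},y)\in\C\times\R^{d-2}=\R^d$, and let $|x|$ be the Euclidean norm. Our local model is a warped product over the hyperbolic plane:
\[
g_*=\ud r^2+\sinh^2r\,\ud\theta^2+w(r)^2|\ud y|^2,\qquad w^{d-2}=e^{-7r^2/12},\qquad V_*=\tfrac12r^2+\tfrac58|y|^2 .
\]
We first extend this model to a complete space with the required bounds. The logarithmic cutoff in the proof is a standard way to glue metrics of positive Ricci curvature which agree to first order; compare \cite{Wra}.

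\begin{lem}\label{lem:extend}
There are a smooth complete metric $g$ on $\R^d$, a smooth function $V$ and a constant $C_2>0$ such that $\Ric_g>0$ and $\nabla_g^2V\geq g$ everywhere, and
\[
g=g_*,\qquad V=V_*+C_2|x|^6\qquad\text{near the origin}.
\]
Moreover, $\int e^{-\beta V}\dvol_g<\infty$ for all $\beta>0$.
\end{lem}

\begin{proof}
\step{i}{The metric}
At the origin we have $w=1$ and $\nabla w=0$, and the Hessian of $w$ on the base is $-\frac7{6(d-2)}\Id$. By the warped product formulas, $\Ric_{g_*}$ at the origin equals $-1+\frac76=\frac16$ in the base directions and $\frac7{3(d-2)}$ in the fiber directions. It has no mixed terms, so it is positive.

Next, with $\varrho=|x|$, let
\[
g_1=\ud\varrho^2+a(\varrho)^2g_{\bS^{d-1}},\qquad a(\varrho)=\tfrac12(\varrho+\tanh\varrho).
\]
For $\varrho>0$ we have $\frac12<a'<1$ and $a''<0$. Also, $a$ is odd, $a'(0)=1$ and $a'''(0)=-1$. Thus $g_1$ is smooth and complete, and its sectional curvature is positive. The function $U=|x|^2$ satisfies $\nabla^2_{g_1}U\geq g_1$, because the eigenvalues of its Hessian are $2$ and $2\varrho a'/a$.

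Both $g_1$ and $g_*$ equal the Euclidean metric up to $O(|x|^2)$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\eta>0$, put
\[
\chi_\eta(x)=\chi\Bigl(\frac{\log|x|}{\log\eta}\Bigr),\qquad g=(1-\chi_\eta)g_1+\chi_\eta g_* .
\]
Then $g=g_*$ for $|x|\leq\eta^2$, and $g=g_1$ for $|x|\geq\eta$. For $j=1,2$ we have $|D^j\chi_\eta|\leq C|x|^{-j}/|\log\eta|$. Hence, on $\{|x|\leq\eta\}$,
\[
g_{ij}=\delta_{ij}+O(\eta^2),\quad Dg=O(\eta),\quad D^2g=(1-\chi_\eta)D^2g_1+\chi_\eta D^2g_*+O(1/|\log\eta|).
\]
The Ricci tensor is affine in the second derivatives of the metric. So, uniformly on this ball as $\eta\to0$,
\[
\Ric_g=(1-\chi_\eta)\Ric_{g_1}(0)+\chi_\eta\Ric_{g_*}(0)+o(1).
\]
We fix $\eta$ so small that $\Ric_g>0$ and $\nabla_g^2U\geq\frac12g$ everywhere.

\step{ii}{The potential}
Near the origin, let $X$ be tangent to the base and $Y$ tangent to the fiber. The function $r^2/2$ on the hyperbolic plane has Hessian eigenvalues $1$ and $r\coth r$. Thus
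\begin{gather*}
\nabla^2V_*(X,X)\geq|X|_g^2,\qquad
\nabla^2V_*(Y,Y)=\Bigl(\frac5{4w^2}+\frac{rw'}w\Bigr)|Y|_g^2,\\
\nabla^2V_*(X,Y)=-\frac{Xw}{w}\,YV_* .
\end{gather*}
For small $|x|$, it follows that
\[
(\nabla^2V_*-g)(X+Y,X+Y)\geq\tfrac18|Y|_g^2-C|x|^2|X|_g|Y|_g\geq-2C^2|x|^4|X|_g^2 .
\]
On the other hand, $\nabla^2(U^3)\geq\frac32|x|^4g$. Hence there are $C_2>0$ and $b>0$ such that, on $\{U\leq3b\}$, we have $g=g_*$ and the function $V_1=V_*+C_2|x|^6$ satisfies $\nabla^2V_1\geq g$.

Let $\zeta$ be smooth, equal to $1$ on $\{U\leq2b\}$, and supported in $\{U<3b\}$. Let $\Theta$ be smooth, convex and nondecreasing, with $\Theta=0$ on $[0,b]$ and $\Theta'\geq L$ on $[2b,\infty)$. Put
\[
V=\zeta V_1+\Theta(U).
\]
On $\{U\leq2b\}$ we have $\nabla^2V\geq\nabla^2V_1\geq g$. Elsewhere $\nabla^2V\geq(L/2-C)g$, with $C$ independent of $L$, and we choose $L$ so that $L/2-C\geq1$. Finally, $V$ grows at least quadratically and $g$ has at most Euclidean volume growth. This gives the integrability.
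\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $g$ and $V$ from Lemma~\ref{lem:extend}. For $\beta>0$, consider the metric $\beta g$ with the potential $\beta V$, and let $\mu_\beta$ be the associated probability measure. Then $\Ric_{\beta g}>0$ and $\nabla^2_{\beta g}(\beta V)\geq\beta g$. With $\nu_\beta=e^{-\beta V}\dvol_g$, the Rayleigh quotient of this space is
\[
\cR_\beta(u)=\frac{\int|\nabla u|_g^2\,\ud\nu_\beta}{\beta\int u^2\,\ud\nu_\beta}.
\]
We show that this space has the required spectral property when $\beta$ is large. Fix a smooth cutoff $\xi=\xi(|x|)$ which equals $1$ near the origin and is compactly supported in the region where $g=g_*$ and $V=V_*+C_2|x|^6$.

\step{i}{Polynomials of degree at most two}
Let $E_\beta$ be the space of functions $\xi(x)p(\sqrt\beta x)$, where $p$ is a polynomial of degree at most $2$. Its dimension is $\binom{d+2}2=K-1$.

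Change variables to $\sqrt\beta x$, and note that $V\geq|x|^2/2$ on the support of $\xi$. After removing a common power of $\beta$, dominated convergence shows that the numerator and the denominator of $\cR_\beta$ converge, as quadratic forms in $p$, to
\[
\int|\nabla p|^2e^{-V_*}\ud x\qquad\text{and}\qquad\int p^2e^{-V_*}\ud x.
\]
For the Gaussian weight $e^{-V_*}$, Hermite polynomials of degree at most $2$ have eigenvalues at most $2\cdot\frac54$. Therefore
\begin{equation}\label{eq:low}
\limsup_{\beta\to\infty}\ \sup_{0\neq u\in E_\beta}\cR_\beta(u)\leq\tfrac52 .
\end{equation}

\step{ii}{A cubic harmonic}
Let $f=\tanh^3(r/2)\cos3\theta$. This is the real part of the cube of the Poincar\'e disk coordinate. It is smooth and harmonic on the hyperbolic plane, and $\partial_rf=3f/\sinh r$. Let $L_\beta=\Delta_g-\beta\langle\nabla V,\nabla\cdot\rangle_g$. On the support of $\xi$,
\[
-L_\beta f=\Bigl(\beta\,\partial_rV-(d-2)\frac{w'}w\Bigr)\partial_rf
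=\frac{3r}{\sinh r}\Bigl(\beta+\frac76+6C_2\beta|x|^4\Bigr)f .
\]
Integration by parts gives
\[
\int|\nabla(\xi f)|_g^2\,\ud\nu_\beta=-\int\xi^2fL_\beta f\,\ud\nu_\beta+\int f^2|\nabla\xi|_g^2\,\ud\nu_\beta .
\]
The last term is exponentially small in $\beta$, whereas $\int\xi^2f^2\,\ud\nu_\beta$ is of order $\beta^{-3-d/2}$.

Let $\langle\cdot\rangle_\beta$ be the average with respect to $\xi^2f^2\nu_\beta$. The same change of variables as before gives $\langle|x|^4\rangle_\beta=O(\beta^{-2})$ and
\[
\beta\langle r^2\rangle_\beta\longrightarrow\frac{\int_0^\infty r^9e^{-r^2/2}\,\ud r}{\int_0^\infty r^7e^{-r^2/2}\,\ud r}=8 .
\]
Since $r/\sinh r=1-r^2/6+O(r^4)$, we conclude that
\begin{equation}\label{eq:cubic}
\beta\,\cR_\beta(\xi f)=3\Bigl(\beta+\frac76-\frac86\Bigr)+o(1)=3\beta-\frac12+o(1).
\end{equation}

\step{iii}{Conclusion}
On the support of $\xi$, the metric, the potential and $\xi$ are invariant under rotations in $\theta$. Functions in $E_\beta$ have frequencies at most $2$ in $\theta$, while $\xi f$ has frequency $3$. So $\xi f$ is orthogonal to $E_\beta$ both in $L^2$ and for the Dirichlet form.

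By \eqref{eq:low} and \eqref{eq:cubic}, for large $\beta$ the supremum of $\cR_\beta$ over the $K$-dimensional space $E_\beta\oplus\R\,\xi f$ is less than $3$. Hence $\lambda_K(\R^d,\beta g,\mu_\beta)<3$. Gaussian space has exactly $K-1$ eigenvalues below $3$, and its $K$-th eigenvalue is $3$.
\end{proof}

\begin{cor}
For every $d\geq3$, both assertions of Conjecture~\ref{con:gauss} are false.
\end{cor}

\begin{proof}
The space in Theorem~\ref{thm:gauss} violates the spectral assertion. By Theorem~\ref{thm:contraction}, it admits no contracting transport map from Gaussian space.
\end{proof}

\end{document}
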